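\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{Cor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\title{Fitting quotients of finitely presented abelian-by-polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which groups occur as the Fitting quotient of a finitely presented, virtually abelian-by-polycyclic group. Not every finitely generated group that is virtually nilpotent of class 2 occurs, and recognising those that do is equivalent to Hilbert's tenth problem over the rationals.
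\end{abstract}

\section{Introduction}

Sharpening a theorem of Brookes, Roseblade and Wilson \cite{BRW}, Brookes proved in \cite{Br} that the Fitting quotient $G/\Fit(G)$ of a finitely presented abelian-by-polycyclic group $G$ is virtually nilpotent of class at most 2. Groves and Strebel \cite{GS} showed that all finitely generated nilpotent groups of class 2 arise in this way. The two results differ by a finite extension. In this paper we close the gap between them, and we find that the finite extension matters.

Let $Q$ be finitely generated and virtually nilpotent of class at most 2. Choose a normal subgroup $N$ of finite index which is torsion-free and of class at most 2. The finite group $Q/N$ acts by conjugation on $N^*=\Hom(N,\R)$, and for $g\in Q$ we put
\[
E_g=\{\chi\in N^* : g\chi=-\chi\}.
\]
Each $\lambda\in\Hom(N',\Q)$ defines an alternating form $\lambda([x,y])$ on $N/N'$. Let $V_\lambda\subseteq N^*$ be the span of the characters $y\mapsto\lambda([x,y])$ with $x\in N$; its dimension is the rank of the form. We call $\lambda$ \emph{admissible} if
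\[
\dim (V_\lambda\cap E_g)\le \tfrac12\dim V_\lambda\qquad\text{for every } g\in Q.
\]

\begin{ThmA}
The following are equivalent for a virtually polycyclic group $Q$.
\begin{enumerate}[(i)]
\item $Q$ is the Fitting quotient of a finitely presented, virtually abelian-by-polycyclic group.
\item $Q$ is virtually nilpotent of class at most 2 and, for some (equivalently, every) choice of $N$, the admissible elements span $\Hom(N',\Q)$.
\item There is a $\Z Q$-module $A$, torsion-free as an abelian group, such that $A\rtimes Q$ is finitely presented and has Fitting subgroup $A$.
\end{enumerate}
If $Q$ is virtually nilpotent of class at most 2 and (ii) fails, then $Q$ is not the Fitting quotient of any finitely presented group.
\end{ThmA}

We say that $Q$ \emph{occurs} if it satisfies these conditions.

\begin{Cor}
Let $Q$ and $N$ be as in the definition of admissibility.
\begin{enumerate}[(a)]
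\item If no element of $Q$ has the eigenvalue $-1$ on $N^*$, then $Q$ occurs. This is the case if $Q$ is nilpotent or if $|Q:N|$ is odd.
\item If $N$ is non-abelian with cyclic centre, then $Q$ occurs if and only if $\dim E_g\le\frac12\dim N^*$ for all $g\in Q$.
\item If $N$ is free nilpotent of class 2 and rank at least 2, then $Q$ occurs if and only if no element of $Q$ acts as $-1$ on $N^*$.
\end{enumerate}
\end{Cor}

Part (a) contains the theorem of \cite{GS}. Part (b) shows that the converse of Brookes' theorem is false: the extension of the three-dimensional Heisenberg group by the involution that inverts both generators does not occur. For general $Q$ one cannot expect a much simpler criterion than (ii), because of the next result.

\begin{ThmB}
The following problems are reducible to each other.
\begin{enumerate}[(i)]
\item Given a finite presentation of a group that is virtually nilpotent of class at most 2, decide whether the group occurs.
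\item Given a polynomial with integer coefficients, decide whether it has a rational zero.
\end{enumerate}
This remains true if the groups in (i) are required to be extensions of a torsion-free nilpotent group of class 2 by a group of order 2.
\end{ThmB}

The second problem is shown to be undecidable in the recent preprint \cite{OAI}. Granted that result, which we do not otherwise use, no algorithm recognises the groups that occur.

The proof of Theorem A has two halves. For the necessity of (ii), the results of Bieri, Neumann and Strebel \cite{BNS} show that the abelianized Fitting subgroup is finitely generated over the common kernel of the characters in $E_g$. We then show that this kernel has a virtual supplement on which the relevant commutator forms vanish. For the sufficiency we follow the plan of \cite{GS}: we pull back modules from Heisenberg groups, in order of increasing rank, put their geometric invariants in general position, and apply a theorem of Strebel \cite{St}. The new difficulty is that each invariant must also avoid the negatives of \emph{its own} translates under $Q/N$, and these move when it does. We overcome this with a family of modules whose invariants are covered by arbitrarily narrow cones in distinct Lagrangian subspaces.

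We do not determine whether Brookes' theorem extends to finitely presented nilpotent-by-polycyclic groups. If it does, Theorem A describes the virtually polycyclic Fitting quotients of all finitely presented groups.

\section{Geometric invariants}

Modules are right modules and $[x,y]=x^{-1}y^{-1}xy$. Let $N$ be a finitely generated nilpotent group and $A$ a $\Z N$-module with finite generating set $\mathcal A$. As in \cite{GS}, the cone $\Delta(N;A)\subseteq N^*$ consists of $0$ and those $\chi$ for which $A$ is not finitely generated over the monoid $\{h\in N:\chi(h)\ge0\}$. We need three facts from \cite[\S2]{St}.
\begin{enumerate}
\item[($\Delta$1)] $\Delta(N;A_1\oplus A_2)=\Delta(N;A_1)\cup\Delta(N;A_2)$.
\item[($\Delta$2)] If $\pi\colon N\to H$ is a homomorphism of finitely generated nilpotent groups whose image has finite index, and $M$ is a finitely generated $\Z H$-module, then $\Delta(N;M)=\pi^*\Delta(H;M)$.
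\item[($\Delta$3)] If $\chi\neq0$ and every element of $\mathcal A$ is an integral combination of elements $ah$ with $a\in\mathcal A$ and $\chi(h)>0$, then $\chi\notin\Delta(N;A)$.
\end{enumerate}
Finite presentability will come from the following special case of \cite[Theorem 4.1]{St}.

\begin{thm}[Strebel]\label{strebel}
Suppose that $N$ has class at most 2, that $\Delta(N;A)$ contains no line, and that $\mathcal A\cdot\Z N'$ is a finitely generated abelian group. Then $A\rtimes N$ is finitely presented.
\end{thm}

In the other direction we use the invariant $\Sigma(G)$ of \cite{BNS}. We regard it as a set of non-zero real characters of the finitely generated group $G$; it is invariant under the automorphisms of $G$.

\begin{thm}[{\cite[Theorems B1 and C]{BNS}}]\label{bns}
A subgroup of $G$ containing $G'$ is finitely generated if and only if every non-zero character vanishing on it lies in $\Sigma(G)$. If $G$ is finitely presented and has no non-abelian free subgroup, then for each $\chi\ne0$ at least one of $\chi$, $-\chi$ lies in $\Sigma(G)$.
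\end{thm}

\section{Restrictions on the Fitting quotient}

\subsection{Virtual supplements}

Proposition \ref{supp} below belongs to the theory of modules over quantum tori developed by Brookes and Groves \cite{Br,BG}. Gupta \cite[Lemma 4.10]{Gu} gives a version in which the given subalgebra is commutative. We supply a direct proof of the form we need.

Let $D$ be a division ring with a non-archimedean absolute value, and let $M\neq0$ be a finite dimensional right $D$-space. A \emph{seminorm} is a map $s\colon M\to[0,\infty)$ such that $s(m+m')\le\max(s(m),s(m'))$ and $s(md)=s(m)|d|$. Suppose that a group $N$ acts on $M$ by semilinear maps, and that the associated automorphisms of $D$ preserve the absolute value. Then $N$ acts on the seminorms by $(gs)(m)=s(mg)$.

\begin{lemma}\label{eigen}
If $N$ is finitely generated and $N'$ fixes every seminorm, then there are a seminorm $s\ne0$ and a homomorphism $\chi\colon N\to\R$ with $gs=e^{\chi(g)}s$ for all $g\in N$.
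\end{lemma}

\begin{proof}
Fix a basis $\{m_i\}$ of $M$ and put $\|s\|=\max_i s(m_i)$. We have $s(\sum m_id_i)\le\|s\|\max|d_i|$. Hence the seminorms with $\|s\|=1$ form a compact set for pointwise convergence, and for each $g$ there is a constant $c\geq 1$ with $c^{-1}\|s\|\le\|gs\|\le c\|s\|$ for all $s$.

Let $\mathcal S$ be an $N$-invariant set of seminorms which has a non-zero member and is closed under positive multiples, finite maxima and pointwise limits. We claim that, given $g\in N$, there are $\rho>0$ and $0\ne t\in\mathcal S$ with $gt=\rho t$. The set $\{t\in\mathcal S:gt=\rho t\}$ then has the same properties as $\mathcal S$, so the lemma follows by applying the claim to the generators of $N$ in turn.

Take $0\ne s\in\mathcal S$. Put $\rho=\limsup\|g^ns\|^{1/n}\in[c^{-1},c]$ and $s_n=\rho^{-n}g^ns$. Given $\varepsilon>0$, choose $p\geq0$ with $e^{-\varepsilon p}\le\varepsilon\|s_p\|$, and let
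\[
t=\sup_{n\ge0}e^{-\varepsilon|n-p|}s_n .
\]
The supremum is finite, so $t\in\mathcal S$, and $\|t\|\ge\|s_p\|$. Shifting the index by one gives
\[
\rho^{-1}gt\le e^{\varepsilon}t,\qquad t\le\max\bigl(\varepsilon\|t\|s,\ e^{\varepsilon}\rho^{-1}gt\bigr).
\]
Any cluster point of $t/\|t\|$ as $\varepsilon\to0$ therefore proves the claim.
\end{proof}

\begin{prop}\label{supp}
Let $N$ be finitely generated nilpotent of class at most 2 and let $N'\le B\le N$. Let $K$ be a field and $M\ne0$ a $KN$-module on which $N'$ acts through a homomorphism $\theta\colon N'\to K^\times$. If $M$ is finitely generated over $KB$, then $N$ has a subgroup $U$ such that $|N:UB|$ and $\theta(U')$ are finite.
\end{prop}

\begin{proof}
Consider the subgroups $X$ with $N'\le X\le B$ and $X/N'$ torsion-free. Let $T_X$ be the quotient of $KX$ in which each $c\in N'$ is identified with $\theta(c)$. It is an iterated skew Laurent polynomial ring over $K$, and so a Noetherian domain. Choose $X$ of greatest Hirsch length such that $M$ is not a torsion $T_X$-module; this is possible because $T_{N'}=K$. Let $D$ be the division ring of fractions of $T_X$ and let $\widetilde M=M\otimes_{T_X}D\ne0$. The group $N$ acts semilinearly on $\widetilde M$ by $(m\otimes d)g=mg\otimes d^g$, and the elements of $X$ act by right multiplication.

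We first show that $\widetilde M$ is finite dimensional. For $m\in M$ and $b\in B$, the elements $mb^j$ with $j\in\Z$ span a finite dimensional subspace. This is clear if a positive power of $b$ lies in $X$. Otherwise the choice of $X$ gives a non-trivial relation $\sum_j mb^j\alpha_j=0$ with $\alpha_j\in T_X$, and its translates by the powers of $b$ form a recurrence that can be run in both directions. Now let $b_1,\dots,b_r$ generate $B$ modulo $N'$. Then $M$ is spanned over $K$ by the elements $mb_1^{j_1}\cdots b_r^{j_r}$ with $m$ in a finite set. Treating one $b_i$ at a time, we find that $\dim_D\widetilde M<\infty$.

Choose a homomorphism $\chi_0\colon X\to\R$ with kernel $N'$. For $0\neq\alpha\in T_X$ let $|\alpha|$ be the largest value of $e^{\chi_0}$ on the support of $\alpha$. This defines a non-archimedean absolute value, which extends to $D$ with value group $e^{\chi_0(X)}$. It is trivial on $K$ and invariant under conjugation by $N$. Lemma \ref{eigen} now provides $s\ne0$ and $\chi\in N^*$ with $s(mg)=e^{\chi(g)}s(m)$ for $m\in\widetilde M$ and $g\in N$. Clearly $\chi$ extends $\chi_0$, and we may assume that $s$ takes the value 1.

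Elements of $\widetilde M$ whose $s$-values are non-zero and lie in distinct cosets of $e^{\chi(X)}$ are linearly independent. So $\chi(X)$ has finite index in $\chi(N)$. Put $U=\ker\chi$. Then $UX$, and hence $UB$, has finite index in $N$.

Finally, $\overline M=\{m:s(m)\le1\}/\{m:s(m)<1\}$ is a non-zero $KU$-module. Suppose that elements $m_i$ with $s(m_i)\le1$ are dependent over $D$. Multiplying the relation on the right, we may write it as $\sum m_i\alpha_i=0$ with $\alpha_i\in T_X$ and $\max|\alpha_i|=1$. The constant terms of the $\alpha_i$ then give a non-trivial relation in $\overline M$. Thus $n=\dim_K\overline M$ is finite. Each $c\in U'$ acts on $\overline M$ as the scalar $\theta(c)$ and has determinant 1, so $\theta(c)^n=1$.
\end{proof}

\subsection{Necessity of the criterion}

\begin{prop}\label{nec}
Let $G$ be finitely presented, and suppose that $Q=G/\Fit(G)$ has a torsion-free normal subgroup $N$ of finite index and class at most 2. Then the admissible elements span $\Hom(N',\Q)$.
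\end{prop}

\begin{proof}
Since $Q$ is finitely presented, $F=\Fit(G)$ is the normal closure of a finite set, and so it is nilpotent. The preimage $G_0$ of $N$ is thus finitely presented and soluble. Put $A=F/F'$, a Noetherian $\Z N$-module.

If $\mathfrak p$ is maximal among the annihilators in $\Z N'$ of non-zero elements of $A$, then $\mathfrak p$ is prime, and the elements killed by $\mathfrak p$ form a $\Z N$-submodule that is torsion-free over $\Z N'/\mathfrak p$. Repeating this, we obtain a finite series of $A$ whose factors $M_i$ are non-zero and torsion-free over domains $\Z N'/\mathfrak p_i$. Let $K_i$ be the field of fractions of $\Z N'/\mathfrak p_i$ and $\theta_i\colon N'\to K_i^\times$ the natural map.

The group $C=\bigcap\ker\theta_i$ acts nilpotently on $A$. So does its normal closure in $Q$, which is generated by finitely many conjugates of $C$ in the abelian group $N'$. The preimage $P$ of this normal closure in $G$ therefore has $P/F'$ nilpotent. By Hall's criterion \cite{Ha}, $P$ is nilpotent, whence $P=F$ and $C=1$. It follows that $\Hom(N',\Q)$ is spanned by the elements that vanish on some $\ker\theta_i$. We show that every such element $\lambda$ is admissible.

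Let $g\in Q$ and let $B\le N$ be the common kernel of the characters in $E_g$. As $E_g$ is defined over $\Q$, it is the set of all characters of $N$ vanishing on $B$. Regard a non-zero $\chi\in E_g$ as a character of $G_0$. Conjugation by a preimage of $g$ interchanges $\chi$ and $-\chi$, so both lie in $\Sigma(G_0)$ by Theorem \ref{bns}. By the same theorem, the preimage of $B$ in $G_0$ is finitely generated. Since $B$ is finitely presented, $A$ is a finitely generated $\Z B$-module, and hence so is $M_i$.

Apply Proposition \ref{supp} to $M_i\otimes_{\Z N'}K_i$. We obtain $U$ with $|N:UB|$ finite and $\lambda(U')=0$. The first property shows that restriction to $U$ is injective on $E_g$. The space $V_\lambda$ is dual to the quotient of $(N/N')\otimes\R$ by the radical of the form $\lambda([x,y])$, and the second property shows that $U$ spans an isotropic subspace of this symplectic space. So the restrictions to $U$ of the elements of $V_\lambda$ form a space of dimension at most $\frac12\dim V_\lambda$. Hence $\dim(V_\lambda\cap E_g)\le\frac12\dim V_\lambda$.
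\end{proof}

\section{Modules for Heisenberg groups}\label{modules}

\subsection{Construction of the modules}

Fix $k\ge1$. Let $H$ be the Heisenberg group with generators $x_1,\dots,x_k$, $y_1,\dots,y_k$, $z$, in which $[x_i,y_i]=z$ and all other pairs of generators commute. For $a\in\Z^k$ we write $x^a=\prod x_i^{a(i)}$, and similarly $y^a$. We identify $H^*$ with $V=\R^k\times\R^k$, so that $(\xi,\eta)$ takes the value $\xi\cdot a$ on $x^a$ and $\eta\cdot a$ on $y^a$. The space $V$ carries the symplectic form
\[
\beta\bigl((\xi,\eta),(\xi',\eta')\bigr)=\xi\cdot\eta'-\eta\cdot\xi'.
\]

As in \cite{GS}, the centre will act through a quadratic unit. Let $u=1+\sqrt2$, let $R=\Z[u]$ and let $\Lambda=R[x_1^{\pm1},\dots,x_k^{\pm1}]$. The element $y^n$ acts on the $R$-algebra $\Lambda$ by $x^a\mapsto u^{a\cdot n}x^a$. A $\Lambda$-module with a semilinear action of $\langle y_1,\dots,y_k\rangle$ is then an $H$-module on which $z$ acts as $u$.

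For $0\ne a\in\Z^k$, let $B_a$ be the $\Lambda$-module with generators $b_l$, $l\in\Z$, and relations
\begin{equation}\label{rec}
b_{l+1}+b_{l-1}=b_l\,u^lx^a\qquad(l\in\Z).
\end{equation}
It is free on $b_0$ and $b_1$. The rule $b_ly^n=b_{l+a\cdot n}$ permutes the relations and so defines a semilinear action. Given non-zero vectors $a_1,\dots,a_r\in\Z^k$, we put
\[
M(a_1,\dots,a_r)=B_{a_1}\otimes_\Lambda\cdots\otimes_\Lambda B_{a_r},
\]
with $y^n$ acting diagonally. This module is free over $\Lambda$ on the set $\mathcal B$ of tensors $b_{i_1}\otimes\dots\otimes b_{i_r}$ with $i_j\in\{0,1\}$, and $\mathcal B$ generates it over $\Z H$.

\subsection{Calculating the invariant}

For $\sigma\in\{0,1,-1\}^r$ define a symmetric matrix $S_\sigma$ and two closed cones by
\begin{align*}
S_\sigma\xi&=\textstyle\sum_j\sigma_j(\xi\cdot a_j)a_j,\\
P_\sigma&=\{\xi\in\R^k:\ \xi\cdot a_j\ge0\text{ if }\sigma_j=0,\ \ \xi\cdot a_j\le0\text{ if }\sigma_j\ne0\},\\
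C_\sigma&=\{(\xi,S_\sigma\xi):\xi\in P_\sigma\}.
\end{align*}
The cone $C_\sigma$ lies in the graph $L_\sigma$ of $S_\sigma$, which is a Lagrangian subspace of $V$.

\begin{prop}\label{delta}
For $M=M(a_1,\dots,a_r)$ we have $\Delta(H;M)\subseteq\bigcup_\sigma C_\sigma$.
\end{prop}

\begin{proof}
Let $\chi=(\xi,\eta)$ lie in no $C_\sigma$. For an element $m$ of $M$ or of some $B_a$, let $v(m)$ be the least value of $\xi\cdot c$ over the monomials $x^c$ occurring in the coordinates of $m$; we set $v(0)=\infty$. Let $M_+$ be the additive span of the elements $bh$ with $b\in\mathcal B$ and $\chi(h)>0$. It is an $R$-submodule, since $\chi(z)=0$. Writing $m=(my^n)y^{-n}$, we see that
\begin{equation}\label{plus}
v(my^n)>\eta\cdot n\ \text{ for some }n\in\Z^k\quad\Longrightarrow\quad m\in M_+ .
\end{equation}
By ($\Delta$3) it suffices to show that each $b=b_{i_1}\otimes\dots\otimes b_{i_r}\in\mathcal B$ lies in $M_+$.

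Let $p$ be an integer bounding the absolute values of the entries of all the $a_j$. For each $j$ we shall find $f_j\in B_{a_j}$ and $\sigma_j$ such that $\xi\in P_\sigma$ and
\begin{equation}\label{fj}
v(f_j-b_{i_j})>0,\qquad v(f_jy^n)\ge\sigma_j(\xi\cdot a_j)(a_j\cdot n)\quad\text{whenever }|a_j\cdot n|\le p.
\end{equation}
Write $a=a_j$. By induction from \eqref{rec}, for $l\ge0$ we have
\[
b_{1+l}=b_1u^{*}x^{la}+\cdots,\qquad b_{-l}=b_0u^{*}x^{la}+\cdots,
\]
where $u^*$ denotes some power of $u$ and the omitted terms involve only the monomials $x^{l'a}$ with $0\le l'<l$.

If $\xi\cdot a\ge0$, then $v(b_l)\ge0$ for all $l$, and we take $f_j=b_{i_j}$ and $\sigma_j=0$. If $\xi\cdot a<0$, then $v(b_{1+l})=v(b_{-l})=l(\xi\cdot a)$ for $l\ge0$. In this case we take
\[
f_j=b_{1+p}u^*x^{-pa},\ \sigma_j=1\ \text{ if }i_j=1;\qquad
f_j=b_{-p}u^*x^{-pa},\ \sigma_j=-1\ \text{ if }i_j=0,
\]
choosing the power of $u$ so that the leading term is $b_{i_j}$. Since $y^n$ shifts the index by $a\cdot n$, the conditions \eqref{fj} hold.

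Put $f=f_1\otimes\dots\otimes f_r$. Then $v(f-b)>0$, so $f-b\in M_+$ by \eqref{plus}. Also $v(fy^n)\ge(S_\sigma\xi)\cdot n$ whenever $\pm n$ is a standard basis vector. As $\chi\notin C_\sigma$, we have $S_\sigma\xi\ne\eta$, so one such $n$ satisfies $(S_\sigma\xi)\cdot n>\eta\cdot n$. Hence $f\in M_+$ by \eqref{plus}, and so $b\in M_+$.
\end{proof}

\begin{lemma}\label{vectors}
Given finitely many non-zero vectors in $\Z^k$, there is a list $a_1,\dots,a_r$ containing a positive multiple of each of them such that
\begin{enumerate}[(i)]
\item the subspaces $L_\sigma$ are pairwise distinct;
\item $\bigcup_\sigma C_\sigma$ contains no line.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the given vectors by rapidly increasing positive integers, so that no non-trivial combination of the matrices $a_ja_j^{T}$ with coefficients in $\{0,\pm1,\pm2\}$ vanishes. Then adjoin the vectors $qe_1,\dots,qe_k$, where $e_1,\dots,e_k$ is the standard basis and $q$ is a large integer. The new vectors contribute $q^2$ times an integral diagonal matrix to $S_\sigma-S_\tau$, and the contribution of the old ones is bounded independently of $q$. This gives (i).

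Suppose that $0\ne(\xi,\eta)\in C_\sigma\cap-C_\tau$. Then $\xi\ne0$ and $(S_\sigma-S_\tau)\xi=0$. Whenever $\xi\cdot a_j\ne0$, exactly one of $\sigma_j$, $\tau_j$ is zero, so $|\sigma_j-\tau_j|=1$. The new vectors therefore contribute a vector of length $q^2|\xi|$ to $(S_\sigma-S_\tau)\xi$. The old ones contribute at most a constant times $|\xi|$, and for large $q$ this is a contradiction.
\end{proof}

\section{Symplectic spaces}

Let $(V,\beta)$ be as in Section \ref{modules}, and suppose that $V$ is a subspace of a finite dimensional real vector space $\widetilde V$. Write $\Sp=\Sp(V)$ and $d=\dim\Sp$. We use the standard properties of the dimension of semi-algebraic sets \cite{BCR}. We also use the density of the rational points in $\Sp$, which holds because $\Sp$ is generated by transvections. The first part of the next lemma is a generic form of \cite[Lemma 5.1]{GS}.

\begin{lemma}\label{generic}
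The following subsets of $\Sp$ are nowhere dense.
\begin{enumerate}[(i)]
\item For subspaces $L$, $W$ of $V$ of dimension at most $k$, the set of $\gamma$ with $\gamma L\cap W\ne\{0\}$.
\item For distinct Lagrangian subspaces $L$, $L'$ of $V$ and a linear map $\varphi\colon V\to\widetilde V$, the set of $\gamma$ such that $\gamma w=\varphi(\gamma v)$ for some linearly independent vectors $v\in L$ and $w\in L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(\gamma,v)$ with $0\ne v\in L$ and $\gamma v\in W$ in case (i), and the set of triples $(\gamma,v,w)$ as described in case (ii). The non-empty fibres of the projection $Z\to\Sp$ have dimension at least 1, because the vectors can be rescaled. So it is enough to show that $\dim Z\le d$. The projection is then a semi-algebraic set of dimension less than $d$, and hence nowhere dense.

(i) The map $(\gamma,v)\mapsto(v,\gamma v)$ takes $Z$ into $L\times W$, which has dimension at most $2k$. Its fibres are cosets of stabilizers of non-zero vectors, and these have dimension $d-2k$.

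(ii) Consider the map $(\gamma,v,w)\mapsto(v,w,v')$ with $v'=\gamma v$. Its image lies in the subset of $L\times L'\times\varphi^{-1}(V)$ defined by
\[
\beta(v,w)=\beta(v',\varphi v').
\]
This equation is non-trivial, since $L'\neq L=L^\perp$. So the image has dimension at most $4k-1$. The point $(v,w,v')$ determines both $\gamma v$ and $\gamma w$, so each non-empty fibre is a coset of the stabilizer of an independent pair $(v,w)$. By Witt's theorem, the orbit of that pair consists of all independent pairs with the same value of $\beta$, and it has dimension $4k-1$. The fibres thus have dimension $d-(4k-1)$.
\end{proof}

\begin{prop}\label{position}
Let a finite group $\Gamma$ act linearly on $\widetilde V$, and suppose that for each $g\in\Gamma$ the space $W_g=\{v\in V:gv=-v\}$ has dimension at most $k$. Let $\Omega$ be a finite set of subspaces of $\widetilde V$ of dimension at most $k$. Then there are non-zero vectors $a_1,\dots,a_r\in\Z^k$ and a rational element $\gamma\in\Sp$ such that $\Theta=\bigcup_\sigma\gamma C_\sigma$ satisfies
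\[
\Theta\cap-g\Theta=\{0\}\quad(g\in\Gamma),\qquad\Theta\cap W=\{0\}\quad(W\in\Omega).
\]
\end{prop}

\begin{proof}
Give $\widetilde V$ a $\Gamma$-invariant Euclidean norm. By Lemma \ref{generic}(i), there is $\gamma_0\in\Sp$ such that $\gamma_0(\R^k\times0)$ meets every $W_g$ trivially. Let $\mathcal P$ be the compact set of pairs $(\xi,\xi')\in\R^k\times\R^k$ such that
\[
|\gamma_0(\xi,0)|=1\quad\text{and}\quad\gamma_0(\xi',0)=-g\gamma_0(\xi,0)\ \text{ for some }g\in\Gamma.
\]
For such a pair, $\xi'$ is not a non-negative multiple of $\xi$. Otherwise a comparison of norms would give $\xi'=\xi$, and $\gamma_0(\xi,0)$ would lie in $W_g$. So there is $a\in\Z^k$ with $\xi\cdot a>0>\xi'\cdot a$. By compactness, finitely many vectors $a$ serve for all pairs in $\mathcal P$. Apply Lemma \ref{vectors} to these vectors to obtain $a_1,\dots,a_r$. Then no $P_\sigma\times P_\sigma$ meets $\mathcal P$.

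Let $O$ be the set of $\gamma\in\Sp$ such that
\[
\gamma C_\sigma\cap-g\gamma C_\sigma=\{0\}\qquad\text{for all }\sigma\text{ and all }g\in\Gamma.
\]
It is open, because the $C_\sigma$ are closed cones. We claim that it contains $\gamma_0\delta_t$ for large $t$, where $\delta_t(\xi,\eta)=(t\xi,t^{-1}\eta)$. Observe that $\delta_tC_\sigma=\{(\xi,t^{-2}S_\sigma\xi):\xi\in P_\sigma\}$. If the claim fails, then for some $\sigma$ and $g$ and for arbitrarily large $t$ there are $\xi_t,\xi_t'\in P_\sigma$ with
\[
\gamma_0(\xi'_t,t^{-2}S_\sigma\xi'_t)=-g\gamma_0(\xi_t,t^{-2}S_\sigma\xi_t),
\]
both sides having norm 1. A cluster point of the bounded family $(\xi_t,\xi'_t)$ lies in $\mathcal P\cap(P_\sigma\times P_\sigma)$, a contradiction.

Thus $O$ is open and non-empty. By Lemma \ref{generic} and Lemma \ref{vectors}(i), it contains a rational element $\gamma$ with the following two properties.
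\begin{enumerate}[(a)]
\item Each $\gamma L_\sigma$ meets every $W_g$ and every $W\in\Omega$ trivially.
\item If $\sigma\ne\tau$ and $\gamma w=-g\gamma v$ with $v\in L_\sigma$, $w\in L_\tau$ and $g\in\Gamma$, then $v$ and $w$ are linearly dependent.
\end{enumerate}
By (a), $\Theta$ meets the members of $\Omega$ trivially. Suppose that $\gamma w=-g\gamma v$ for non-zero $v\in C_\sigma$ and $w\in C_\tau$. As $\gamma\in O$, we have $\sigma\ne\tau$. By (b) and the invariance of the norm, $w=\pm v$. The case $w=-v$ is excluded by Lemma \ref{vectors}(ii). If $w=v$, then $\gamma v\in W_g$, contrary to (a).
\end{proof}

\section{Proof of Theorem A}

Clearly (iii) implies (i). If (i) holds, then $Q$ is virtually nilpotent of class at most 2 by Brookes' theorem \cite{Br}, and Proposition \ref{nec} gives the condition in (ii) for every choice of $N$. That proposition also gives the last sentence of the theorem. It remains to deduce (iii) from the condition in (ii) for one choice of $N$.

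Let $\lambda_1,\dots,\lambda_m$ be a basis of $\Hom(N',\Q)$ consisting of admissible elements. Write $\dim V_{\lambda_l}=2k_l$, and order the basis so that $1\le k_1\le\dots\le k_m$. We construct inductively finitely generated $\Z N$-modules $M_l$ and cones $\Theta_l\subseteq N^*$ with the following properties.
\begin{enumerate}[(1)]
\item $M_l$ is a free $R$-module, $N$ acts $R$-linearly, and each $c\in N'$ acts as $u^{n_l\lambda_l(c)}$ for a fixed positive integer $n_l$.
\item $\Delta(N;M_l)\subseteq\Theta_l$, and $\Theta_l$ lies in a finite union of subspaces of dimension $k_l$.
\item $\Theta_l\cap-g\Theta_j=\{0\}$ for all $j\le l$ and $g\in Q$.
\end{enumerate}

Suppose that this has been done for the indices less than $l$, and write $\lambda=\lambda_l$ and $k=k_l$. The normal form of an alternating form provides a basis $\chi_1,\dots,\chi_k,\psi_1,\dots,\psi_k$ of $V_\lambda$, consisting of rational characters, with
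\begin{equation}\label{normal}
\lambda([h,h'])=\sum_i\bigl(\chi_i(h)\psi_i(h')-\psi_i(h)\chi_i(h')\bigr)\qquad(h,h'\in N).
\end{equation}
Embed $V$ in $\widetilde V=N^*$ by $\iota(\xi,\eta)=\sum(\xi_i\chi_i+\eta_i\psi_i)$. Let $\Gamma=Q/N$, and let $\Omega$ consist of the $\Gamma$-translates of the subspaces given by (2) for the indices less than $l$. As $\lambda$ is admissible, Proposition \ref{position} applies. It yields $a_1,\dots,a_r$ and $\gamma$ such that $\Theta_l=\bigcup_\sigma\iota\gamma C_\sigma$ satisfies (3). Since $\gamma$ is rational and symplectic, the embedding $\iota\gamma$ comes from another rational basis satisfying \eqref{normal}. We rename this basis $\chi_i,\psi_i$, so that now $\Theta_l=\bigcup_\sigma\iota C_\sigma$.

Next we map $N$ to $H$. The rational Mal'cev completion of $H$ is $\Q^k\times\Q^k\times\Q$ with the product
\[
(p,q,t)(p',q',t')=\bigl(p+p',\,q+q',\,t+t'+\tfrac12(p\cdot q'-q\cdot p')\bigr),
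\]
where $x_i=(e_i,0,0)$, $y_i=(0,e_i,0)$ and $z=(0,0,1)$. Choose a linear form $\tilde\lambda$ on the rational Lie algebra of $N$ with $\tilde\lambda(\log c)=\lambda(c)$ for $c\in N'$. By \eqref{normal} and the identity $\log hh'=\log h+\log h'+\frac12\log[h,h']$, the map
\[
\pi(h)=\bigl((n\chi_i(h))_i,\ (n\psi_i(h))_i,\ n^2\tilde\lambda(\log h)\bigr)
\]
is a homomorphism for each positive integer $n$. For suitable $n$ it takes a finite generating set of $N$, and so all of $N$, into $H$. Its image has finite index in $H$, because the $\chi_i,\psi_i$ are independent and $\lambda\ne0$. Moreover $\pi^*=n\iota$, and $\pi(c)=z^{n^2\lambda(c)}$ for $c\in N'$. Let $M_l$ be the pull-back of $M(a_1,\dots,a_r)$ along $\pi$. Then (1) holds, and (2) follows from Proposition \ref{delta} and ($\Delta$2). This completes the induction.

Let $\phi_1,\dots,\phi_s$ be a basis of $\Hom(N,\Z)$. Let $M_0=\Z\oplus R^s$, where $h\in N$ acts trivially on $\Z$ and as $u^{\phi_i(h)}$ on the $i$th copy of $R$. As $M_0$ is a finitely generated abelian group, $\Delta(N;M_0)=\{0\}$. We define
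\[
A=(M_0\oplus M_1\oplus\dots\oplus M_m)\otimes_{\Z N}\Z Q .
\]
This is a torsion-free abelian group. As a $\Z N$-module it is a finite direct sum of conjugates of the $M_l$. By ($\Delta$1), the cone $\Delta(N;A)$ lies in the union of $\{0\}$ and the cones $g\Theta_l$, and by (3) this union contains no line. On each conjugate of $M_l$ with $l\ge1$, the group $N'$ acts by scalars from $R$. So every finitely generated $\Z N'$-submodule of $A$ is a finitely generated abelian group. By Theorem \ref{strebel} the group $A\rtimes N$ is finitely presented, and therefore so is its finite extension $G=A\rtimes Q$.

To see that $\Fit(G)=A$, it suffices to show that only the identity of $Q$ acts unipotently on $A$. Suppose first that $h\in N$ acts unipotently. Its action on $M_0$ shows that every $\phi_i(h)$ is zero, so some positive power $c$ of $h$ lies in $N'$. By (1), every $\lambda_l(c)$ is zero. As $N$ is torsion-free, $c=1$ and $h=1$. It follows that an element $g\in Q$ acting unipotently has finite order, and so acts trivially on the torsion-free group $A$. But elements outside $N$ move the summands of the induced module. Hence $g\in N$, and $g=1$. \qed

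\section{Examples and the recognition problem}

\begin{proof}[Proof of the Corollary]
(a) If all the $E_g$ are zero, every $\lambda$ is admissible. An operator of odd order does not have the eigenvalue $-1$, and if $Q$ is nilpotent its elements act unipotently on $N^*$.

(b) Here $\Hom(N',\Q)$ has dimension 1, and $V_\lambda=N^*$ for $\lambda\ne0$.

(c) If some $E_g$ equals $N^*$, no non-zero $\lambda$ is admissible. Otherwise choose a rational basis $\chi_1,\dots,\chi_n$ of $N^*$ outside the finitely many proper subspaces $E_g$. The forms $\chi_i\wedge\chi_j$ with $i<j$ correspond to a basis of $\Hom(N',\Q)$. They are admissible, since the plane spanned by $\chi_i$ and $\chi_j$ lies in no $E_g$.
\end{proof}

A direct factor of a group that occurs need not occur. Let $H$ be the three-dimensional Heisenberg group and let $Q_0=H\rtimes C_2$ be the group mentioned after the Corollary. Then $Q_0$ does not occur, but $Q_0\times H$ does. Indeed, if $\lambda_1$ and $\lambda_2$ are the coordinate functions on $H'\times H'$, then $\lambda_2$ and $\lambda_1+\lambda_2$ are admissible. The proof of Theorem B exploits the same balancing of one factor against another.

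\begin{proof}[Proof of Theorem B]
From a presentation of $Q$, the algorithms of \cite{BCRS} compute a subgroup $N$, its commutator map and the action of $Q/N$ on $N/N'$. Admissibility is a Boolean combination of conditions on the ranks of matrices that depend linearly on $\lambda$. So the existence of an admissible basis is an existential statement about rational numbers, and it can be converted into the solvability of a single polynomial equation over $\Q$. This reduces (i) to (ii).

Conversely, let $f\in\Z[t_1,\dots,t_n]$, and put
\[
\tilde f(s_1,\dots,s_{2n})=f(s_1s_2,\dots,s_{2n-1}s_{2n}).
\]
If $f$ has no rational zero, neither has $\tilde f$. If $f$ has a rational zero $(c_1,\dots,c_n)$, then the rational zeros of $\tilde f$ span $\Q^{2n}$ affinely, because the rational points of each conic $ss'=c_i$ span the plane affinely. By Valiant's construction \cite{Va}, we can compute integer $m\times m$ matrices $A_0,\dots,A_{2n}$, with $m\ge2$, such that
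\[
\tilde f=\det(A_0+s_1A_1+\dots+s_{2n}A_{2n}).
\]

Let $N$ be generated by $x_i,y_i$ ($1\le i\le m$), by $x'_i,y'_i$ ($1\le i\le m-1$) and by $z_0,\dots,z_{2n}$, subject to
\[
[x_i,y_j]=\prod_l z_l^{(A_l)_{ij}},\qquad[x'_i,y'_i]=z_0,
\]
with all other pairs of generators commuting. This group is torsion-free of class 2. It has an automorphism $g$ of order 2 which inverts the $x_i$ and $y_i$ and fixes the other generators. Put $Q=N\rtimes\langle g\rangle$.

Each $\lambda\in\Hom(N',\Q)$ is the restriction of an assignment $z_l\mapsto s_l$ with $(s_0,\dots,s_{2n})\in\Q^{2n+1}$, and $s_0=\lambda(z_0)$. Suppose that $s_0\ne0$. Then $V_\lambda$ is the direct sum of a subspace of dimension $2\rank(\sum s_lA_l)$ on which $g$ acts as $-1$ and a subspace of dimension $2(m-1)$ on which $g$ acts trivially. So $\lambda$ is admissible if and only if $\rank(\sum s_lA_l)\le m-1$, that is, if and only if
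\[
\tilde f(s_1/s_0,\dots,s_{2n}/s_0)=0 .
\]
If $f$ has no rational zero, all admissible elements vanish on $z_0$, and so they do not span $\Hom(N',\Q)$. If $f$ has a rational zero, the vectors $(1,s_1,\dots,s_{2n})$ with $\tilde f(s_1,\dots,s_{2n})=0$ span $\Q^{2n+1}$, and so the admissible elements do span. By Theorem A, the group $Q$ occurs if and only if $f$ has a rational zero.
\end{proof}

\end{document}
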